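\documentclass[aps,pre,superscriptaddress]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Round Mushrooms: A sharply divided phase space in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mushroom billiards in dimension $d\geq3$ whose hat is a full hemisphere, a mirror for which astigmatism defeats the usual defocusing argument. For every $d$, and every opening whose radius is at most $1/30$ of that of the hat, we construct a stem containing spherical scatterers for which the phase space is sharply divided: off the integrable island, the flow is mixing and all its transversal Lyapunov exponents are nonzero. The hat can be chosen free of marginally unstable periodic orbits. The construction uses a gap in the set of distances at which the hat has conjugate points. Mixing is obtained by proving that eigenfunctions have bounded variation. We also disprove the conjecture of Dettmann and Georgiou that a cylindrical stem on a cuboidal pedestal gives such a division. For every radius and every sufficiently long stem, their table has invariant tori of positive total measure running through the stem.
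\end{abstract}
\maketitle

\section{INTRODUCTION}

Billiards are among the few Hamiltonian systems in which the coexistence of regular and chaotic motion can be analysed exactly. The basic example is Bunimovich's mushroom \cite{Bun01}, a half disc joined to a stem through a central opening. Its phase space consists of one integrable island and one chaotic component. This has made it a testing ground for stickiness \cite{AMK,DG,Det17} and for the semiclassical behaviour of eigenfunctions \cite{Gomes}. Dettmann and Georgiou \cite{DG} showed that, for special openings, the hat has no marginally unstable periodic orbits (MUPOs). They noted that the same is true of a hemispherical hat, and conjectured that a hemisphere on a cylindrical stem with a cuboidal pedestal has a sharply divided phase space.

The difficulty in dimension three and higher is astigmatism. A spherical mirror focuses strongly in the plane of incidence but only weakly across it, and this can stabilise periodic orbits \cite{Woj90,Att}. Bunimovich and Rehacek \cite{BR97,BR98a,BR98b} obtained hyperbolic and ergodic billiards from spherical caps that subtend at most a right angle (see also \cite{Bun00}). Bunimovich and Del Magno \cite{BDM06,BDM08} constructed three-dimensional mushrooms with a Bernoulli chaotic component, using cylindrical hats, which are curved in one direction only. An account of this subject is given in \cite{GS}. Purely dispersing billiards are better understood \cite{SC,BCST,CCL}. To our knowledge, no billiard with a hemispherical hat has been shown to be sharply divided.

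In this paper we show that such billiards exist in every dimension, and that the table proposed in \cite{DG} is in general not one of them. Let $\Pi=\{x_d=0\}\subset\R^d$. The \emph{hat} is $\{|x|<1,\ x_d>0\}$, the \emph{opening} is $\{x\in\Pi:|x|<\rho\}$, and the boundary of the opening is the \emph{rim}. A \emph{stem} is a bounded domain below $\Pi$ that communicates with the hat through the opening only. The rest of $\Pi$ is a reflecting wall. The particle has unit velocity $v$, and measures refer to Liouville measure. The phase points in the hat with $|x\wedge v|>\rho$ never reach the opening and form the integrable island. Let $\mathcal C$ be its complement. We call the phase space \emph{sharply divided} if the flow on $\mathcal C$ is ergodic and its $2d-2$ transversal Lyapunov exponents are nonzero.

\begin{theorem}\label{main}
Let $d\geq3$ and $0<\rho\leq1/30$. There is a stem, obtained by removing finitely many disjoint closed balls from the box $(-\frac35,\frac35)^{d-1}\times(-\frac35,0)$, for which the phase space is sharply divided and the flow on $\mathcal C$ is mixing. For $\rho=\sin\frac{\pi}{95+\sqrt5}$ the hat has no MUPOs.
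\end{theorem}

\begin{theorem}\label{false}
Let $d=3$ and $0<\rho<1$. Let the stem be a cylinder of radius $\rho$ and height $h$, standing on the centre of a cuboidal pedestal of depth $h'$ and base length at least $2\rho$. If $h\geq h'$ and $h+h'\geq1/2$, then $\mathcal C$ contains an invariant set of positive measure on which the axial angular momentum is conserved and all Lyapunov exponents vanish. In particular, the flow on $\mathcal C$ is neither ergodic nor hyperbolic.
\end{theorem}

We first describe passages through the hat (section II A.). Because the number of reflections is an integer, there is a radius $D$ such that no passage has conjugate end points at distance $D$ from the centre (section II B.). We fill the stem outside this radius with small scatterers (section III A.). Their curvature dominates the effect of the hat, in the spirit of the anti-integrable limit \cite{AA}, and the method of quadratic forms \cite{LW} gives hyperbolicity (section III B.).

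The local ergodic theorems of \cite{SC,LW,BCST} use a proper alignment of the singularities. This is not available here, since nothing prevents a beam coming from the scatterers from focusing on the rim. We use Hopf's argument instead to show that eigenfunctions have bounded variation. Their derivatives are then finite measures that the dynamics would expand, and so they vanish (section III C.). The MUPO-free example follows in section III D., and Theorem \ref{false} is proved in section IV.

\section{THE HEMISPHERICAL HAT}

\subsection{PASSAGES THROUGH THE HAT}

As in \cite{Bun01}, we reflect the hat in its base, so that it becomes the unit ball with the opening as a slit. A trajectory in the ball follows oriented lines $\Lambda_0,\Lambda_1,\ldots$ that lie in one plane $P$ through the origin, at a common distance $\ell$ from it. On each line $s=\ip xv$ is an arc length parameter. Suppose that $0<\ell\leq\rho$ and $P\not\subset\Pi$, and put
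\begin{equation}
\psi=\arcsin\ell,\qquad w=\arccos(\ell/\rho).
\end{equation}
The line $\Lambda_j$ meets $\Pi$ at $s=\ell\tan\theta_j$, at distance $\ell/|\cos\theta_j|$ from the origin. Each reflection rotates the line by $\pi-2\psi$, so
\begin{equation}\label{rot}
\theta_{j+1}=\theta_j+2\psi\pmod\pi .
\end{equation}
The line $\Lambda_j$ crosses the opening if $\theta_j\in(-w,w)$ modulo $\pi$, and meets the rim if $\theta_j=\pm w$. A trajectory entering with $\ell=0$ returns after one reflection.

Since rotations are recurrent, a trajectory that enters through the opening comes back to the closed opening. If $\ell<\rho$ and $2j\psi\not\equiv0,\pm2w\pmod\pi$ for all $j\geq1$, then every trajectory reaches the opening, and one that starts on the rim does so without meeting the rim again. This condition excludes only countably many values of $\ell$, which we call \emph{exceptional}.

Fix $D\in(\rho,1)$ and put $S=\sqrt{D^2-\ell^2}$ and $\chi=\arcsin(\ell/D)$. Suppose that $\Lambda_0$ crosses the closed opening transversally, and that $\Lambda_k$, $k\geq1$, is the next line to meet it. The path that begins on $\Lambda_0$ at $s=-S$ and ends on $\Lambda_k$ at $s=S$ is called a \emph{passage}. Its end points are at distance $D$ from the origin.

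By a Jacobi field $J$ we mean the part orthogonal to $v$ of an infinitesimal variation through trajectories. On $\Lambda_j$ it has the form $p_j+q_js$. It splits into one scalar component in $P$ and $d-2$ components orthogonal to $P$. The sphere acts on these as a lens of power $2/\cos\psi$ and $2\cos\psi$ respectively \cite{Woj90}, and half a chord has length $\cos\psi$. Multiplying the matrices and dropping a sign $(-1)^j$, we find
\begin{align}
p_j&=p_0,\qquad q_j=q_0+\frac{2j}{\cos\psi}\,p_0&&\text{in }P,\label{inplane}\\
\begin{pmatrix}p_j\\q_j\end{pmatrix}&=\begin{pmatrix}\cos2j\psi&-\ell\sin2j\psi\\ \ell^{-1}\sin2j\psi&\cos2j\psi\end{pmatrix}\begin{pmatrix}p_0\\q_0\end{pmatrix}&&\text{across }P.\label{across}
\end{align}
Write $J_-$ and $J_+$ for the values at the beginning and end of a passage. For a component across $P$ with $J_-=0$, that is $p_0=Sq_0$, equation \eqref{across} gives
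\begin{equation}\label{conj}
J_+=\frac{D^2}{\ell}\sin(2k\psi+2\chi)\,q_0 .
\end{equation}

\subsection{A RADIUS WITHOUT CONJUGATE POINTS}

Until the end of section III we assume $\rho\leq1/30$ and choose
\begin{equation}\label{D}
\psi_*=\arcsin\rho,\qquad k_*=\Big\lfloor\frac{\pi}{2\psi_*}\Big\rfloor-2,\qquad \chi_*=\frac\pi2-k_*\psi_*,\qquad D=\frac{\rho}{\sin\chi_*}.
\end{equation}
Then $2\psi_*\leq\chi_*<3\psi_*<0.11$, and hence $1/3<D<0.51$. For $\ell\leq\rho$ we have $\psi\leq\psi_*$ and $\chi\leq\chi_*$. Since $\ell=\rho\cos w$, the mean value theorem gives
\begin{equation}\label{mvt}
\psi_*-\psi\leq\tfrac12w^2\tan\psi_*,\qquad \chi_*-\chi\leq\tfrac12w^2\tan\chi_* .
\end{equation}

\begin{lemma}\label{gap}
There is $c>0$ such that $|\sin(2k\psi+2\chi)|\geq c\,\ell$ for every passage.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. If $k=1$ or $w\leq\psi$, then by \eqref{rot} the angle $2k\psi$ is congruent modulo $\pi$ to a number in $[-2\psi,2\psi]$. The claim follows from $\chi-\psi\geq(D^{-1}-1)\ell$ and $2\chi+2\psi<\pi/2$.

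Now let $k\geq2$ and $w>\psi$. The step $2\psi$ cannot jump over an interval of length $2w$. Taking $|\theta_0|\leq w$, we therefore have $w<\theta_0+2j\psi<\pi-w$ for $0<j<k$, and $\theta_0+2k\psi\geq\pi-w$. Hence
\begin{equation}\label{window}
(k-2)\psi\leq\frac\pi2-w\leq k\psi .
\end{equation}
As $\frac\pi2-w=\arcsin(\ell/\rho)\leq\frac{\pi\ell}{2\rho}$, this implies $k\leq2+\frac{\pi}{2\rho}$. For each such $k$, condition \eqref{window} defines a compact set of $\ell\in[0,\rho]$. The function $\ell^{-1}\sin(2k\psi+2\chi)$ extends continuously to $\ell=0$ with a positive value, so it suffices to show that it has no zero in this set.

Since $0<k\psi+\chi<\frac\pi2+5\psi_*<\pi$, a zero requires $k\psi+\chi=\frac\pi2$. Then \eqref{window} gives $0<\chi\leq w\leq\chi+2\psi<5\psi_*$. In particular $\ell<\rho$, so $k_*\psi+\chi<\frac\pi2$ and $k\geq k_*+1$. But $(k_*+1)\tan\psi_*+\tan\chi_*\leq1.01(\frac\pi2+\psi_*)<2$, and \eqref{mvt} gives
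\[
(k_*+1)\psi+\chi\geq\frac\pi2+\psi_*-w^2>\frac\pi2+\psi_*-25\psi_*^2>\frac\pi2 .
\]
This is a contradiction.
\end{proof}

The number of reflections in a passage is unbounded, but the following estimates are uniform.

\begin{lemma}\label{hat}
There is $C$ such that, for every passage and every Jacobi field along it:

(a) $\sup(|J|+|J'|)\leq C(|J_-|+|J_+|)$.

(b) If $\Lambda_0$ meets the rim at a point with $s\leq0$, and $J$ vanishes there, then $|J'_-|\leq|J'_+|\leq C|J_+|$.
\end{lemma}

\begin{proof}
The components are orthogonal, so we treat them separately. Note that $S$ is bounded below.

(a) In $P$ we have $J_-=p_0-q_0S$ and $J_+=p_0+q_kS$, so $J_-+J_+=p_0(2+2kS/\cos\psi)$. This bounds $p_0$, then $q_0$ and $q_k$, and every $q_j$ lies between these two. If $\ell=0$, all components obey \eqref{inplane}. Across $P$, the matrices \eqref{across} are uniformly bounded for $j\leq k$. Indeed, either $w\leq\psi$ and so $\ell\geq\rho/2$, or $k\leq2+\frac\pi{2\rho}$. Since $p_0=J_-+Sq_0$, equation \eqref{conj} and Lemma \ref{gap} bound $q_0$, and hence the whole component.

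(b) In $P$ we may assume $q_0\geq0$, and then $p_0=-sq_0\geq0$. Thus $q_k\geq q_0$ and $J_+\geq Sq_k$. Across $P$, let $n$ be a unit vector in $P$ normal to the line $P\cap\Pi$. Rotation about this line produces the Jacobi field $\ip xn$, and our component is a multiple of it. Its derivative on $\Lambda_j$ has modulus $|\cos\theta_j|$, and $|\cos\theta_k|\geq\cos w=|\cos\theta_0|$. It vanishes where $\Lambda_k$ meets the closed opening, which is at least $D-\rho$ from the end of the passage.
\end{proof}

\section{MUSHROOMS WITHOUT EXTRA ISLANDS}

\subsection{THE STEM}

We need a periodic pattern of scatterers with finite horizon that is compatible with the walls of a box. It is constructed in Appendix A.

\begin{lemma}\label{pattern}
There is a locally finite family of disjoint closed balls of diameter less than $1$ in $\R^d$, invariant under reflection in the hyperplanes $x_i\in\Z$, such that every segment of length $1$ meets the interior of a ball.
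\end{lemma}

Let $b=3/5$ and scale this pattern by a small $\epsilon$ with $b/\epsilon\in\Z$. The closed balls of radius $D$ centred at the points of $2b\Z^d$ are disjoint, and we call them \emph{cavities}. Delete every ball of the scaled pattern that meets a cavity. The remaining balls are the \emph{scatterers}. The stem is $(-b,b)^{d-1}\times(-b,0)$ with the scatterers removed.

We unfold all flat walls. The box becomes the torus $\R^d/(4b\Z^{d-1}\times2b\Z)$, which contains $2^{d-1}$ copies of the opening. Each copy has its own unit ball, which we again call a hat. A trajectory that crosses an opening, from either side, continues in a straight line but passes from the torus to the hat or back. The original flow is a finite-to-one, locally isometric factor of this one. It is therefore enough to prove Theorem \ref{main} for the unfolded flow, which we denote by $\Phi_t$.

Let $\varphi$ be the angle of incidence at a scatterer. We choose a small $c_0$ depending only on the pattern, then $\epsilon$, and then $c_1\in(0,c_0)$. A collision is \emph{strong} if $\cos\varphi>c_0$. For each scatterer fix a line joining its centre to a nearest cavity centre. A collision is \emph{radial} if both the incoming and outgoing velocities make an angle at most $\pi/4$ with this line. A collision is \emph{marked} if it is strong, or if it is not radial and $\cos\varphi>c_1$.

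The set $M$ of marked collisions is open, semialgebraic and symmetric under time reversal. Its part on each scatterer is connected. Indeed, the strong collisions form a connected set, and a non-radial collision can be moved into it by keeping the non-radial velocity fixed and translating its line towards the centre.

In the next lemma, trajectories continue straight through tangencies.

\begin{lemma}\label{marks}
The constants can be chosen so that the following hold in both directions of time.

(a) Let a trajectory start in the torus outside the open cavities. Suppose that it starts at least $5\epsilon$ from every cavity, or at an angle at most $\pi/3$ with the outward radius of the nearest one. Then it has a strong collision within time $5\epsilon$.

(b) If a trajectory leaves a cavity along a line at distance at most $\rho$ from its centre, then its next marked collision is strong and occurs within time $5\epsilon$.

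(c) Every arc of length $3$ in the torus contains a marked collision.
\end{lemma}

\begin{proof}
(a) The straight segment of length $5\epsilon$ with the same initial data has a piece of length $\epsilon$ at distance more than $\epsilon$ from the cavities. By Lemma \ref{pattern} and compactness, this piece penetrates a scatterer to depth $\gamma\epsilon$, where $\gamma>0$ depends only on the pattern. The trajectory has at most $N$ collisions in time $5\epsilon$, with $N$ depending only on the pattern, and each changes the velocity by $2\cos\varphi$. If none is strong, it stays within $10Nc_0\epsilon$ of the segment. We exclude this by taking $10Nc_0<\min(\gamma,\frac12)$. With this choice the velocity also changes by less than $1/10$ before the first strong collision.

(b) The initial angle with the radius is at most $\chi_*<0.11$. By (a) and the last observation, all collisions before the first strong one are radial when $\epsilon$ is small.

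(c) Suppose that the arc has no marked collision, and remove a length $5\epsilon$ from each end. By (a), the remainder stays within $5\epsilon$ of one cavity. It has no radial collision either, since (a) would apply forwards or backwards from that collision. Its $O(\epsilon^{-1})$ collisions therefore all have $\cos\varphi\leq c_1$. If $c_1/\epsilon$ is small, it is almost straight. It has length more than $2$, so it cannot stay in a ball of diameter $2D+10\epsilon<1.1$.
\end{proof}

By (c) and section II A., almost every trajectory in $\mathcal C$ meets $M$ infinitely often. The flow on $\mathcal C$ is thus a suspension over the first return map $F$ of $M$.

\subsection{HYPERBOLICITY}

In this subsection $c$ and $C$ denote positive constants independent of $\epsilon$. A point of a trajectory is \emph{singular} if it is a tangency with a scatterer or lies on a rim. A \emph{leg} is a maximal arc without singular points. Each of its ends is infinite, tangential, or a rim end.

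\subsubsection{\textbf{A Monotone Quadratic Form}}

For a Jacobi field along a leg put $Q=\ip J{J'}$. At a collision we take the mean of the two one-sided values. During free flight $dQ/dt=|J'|^2$. At a collision with a scatterer of radius $a$, the norm $|J|$ is continuous and $Q$ increases by at least $2a^{-1}|J|^2\cos\varphi$ \cite{SC,Woj90}. Call a time a \emph{stop} for $J$ if it is a marked collision, or a tangential end at which $J$ vanishes.

Suppose that the leg leaves a cavity at time $t_+$ as in Lemma \ref{marks}(b), and that $t_1$ is the next stop. Then $t_1-t_+\leq5\epsilon$, and either $t_1$ is a strong collision or $J(t_1)=0$. For $t_+\leq t\leq t_1$ it follows that
\begin{equation}\label{gain}
|J(t)|^2\leq2|J(t_1)|^2+10\epsilon\int_{t_+}^{t_1}|J'|^2\leq C\epsilon\,\big(Q(t_1)-Q(t_+)\big).
\end{equation}
The time-reversed estimate holds before the leg enters a cavity along such a line.

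\begin{lemma}\label{monotone}
Let $\epsilon$ be small, and let $t_0<t_1$ be consecutive stops for $J\not\equiv0$. Then $Q(t_1)>Q(t_0)$. If both are marked collisions, then
\begin{equation}\label{key}
Q(t_1)-Q(t_0)\geq c_\epsilon\sup_{(t_0,t_1)}\big(|J|+|J'|\big)^2,
\end{equation}
where $c_\epsilon>0$ depends only on the table.
\end{lemma}

\begin{proof}
If the arc stays in the torus, the increase of $Q$ is at least $c_\epsilon|J(t_0)|^2+\int|J'|^2>0$. The arc has length at most $3$, and a flight between scatterers has length at least $c\epsilon$. This gives \eqref{key}.

Otherwise, by Lemma \ref{marks}(b), the arc contains exactly one passage $[t_-,t_+]$. Let $A$ be the total increase of $Q$ over $[t_0,t_-]$ and $[t_+,t_1]$. By \eqref{gain} and its time reversal, $|J_-|^2+|J_+|^2\leq C\epsilon A$. Lemma \ref{hat}(a) now shows that $A>0$ and $|Q(t_\pm)|\leq C\epsilon A$. Hence $Q(t_1)-Q(t_0)\geq A/2$ for small $\epsilon$. Moreover, $A$ controls $|J|^2$ outside the passage by \eqref{gain}, and $|J'|^2$ on each complete flight in the torus by $\int|J'|^2\leq A$. Lemma \ref{hat}(a) controls the passage, and with it $J'$ on the flights containing $t_\pm$.
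\end{proof}

Let $\widehat M$ consist of the non-tangential collisions with scatterers and the collisions with hats for which $\ell<\rho$. We label each collision by its outgoing line. Then $\widehat M$ is a finite disjoint union of bounded open semialgebraic subsets of the manifold of oriented lines, which has dimension $m=2d-2$. Fix a Riemannian metric on that manifold. A tangent vector $\zeta$ is a Jacobi field, and $|\zeta|$ is comparable to $|J|+|J'|$ on the outgoing flight. The collision map $T$ is symplectic and preserves the symplectic volume $\mu$. Since $\cos\varphi\geq c_1$ on $\overline M$, the form $Q$ is smooth there and has signature $(d-1,d-1)$.

Given $\zeta$ at $z\in M$, let $\zeta_n$ be its image at the $n$th marked collision. By \eqref{key}, the difference $Q(\zeta_{n+1})-Q(\zeta_n)$ is at least a fixed multiple of $|\zeta_n|^2+|\zeta_{n+1}|^2$, and hence of $|Q(\zeta_n)|+|Q(\zeta_{n+1})|$. So $|Q|$ decreases geometrically while $Q$ is negative, and increases geometrically once it is positive. We obtain $C_1$ and $\lambda<1$, depending on the table, with the following properties.
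\begin{itemize}
\item[(H1)] If $Q(\zeta)\geq0$, then $|\zeta_n|\geq C_1^{-1}\lambda^{-n}|\zeta|$ for $n\geq0$.
\item[(H2)] If $Q(\zeta_N)\leq0$ for some $N\geq1$, then $Q(\zeta)\leq-C_1^{-1}|\zeta|^2$. Moreover, at every collision from $F^nz$ to $F^Nz$, where $0\leq n\leq N$, the image of $\zeta$ has norm at most $C_1\lambda^n|\zeta|$.
\end{itemize}
Both also hold with time and the sign of $Q$ reversed.

Flights have bounded length, so $T$ is semialgebraic. Let $\mathcal S$ consist of $\partial\widehat M$, $\partial M$, and the lines that meet a rim or touch a scatterer within reach of one flight. This is a compact semialgebraic set of codimension one, so its $\eta$-neighbourhood has measure $O(\eta)$ \cite{YC}. Off $\mathcal S$ the map $T$ is analytic. By the {\L}ojasiewicz inequality, its first two derivatives are bounded by a negative power of the distance to $\mathcal S$. The analogous statements hold for $T^{-1}$. Hence Oseledets' theorem and the theory of Katok and Strelcyn \cite{KS} apply.

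By (H1), at almost every point there is a $(d-1)$-dimensional space of exponentially growing vectors. So $d-1$ exponents are positive, and by symplecticity the other $d-1$ are negative. Marked collisions have positive frequency, so this holds for the flow as well.

\subsubsection{\textbf{Singular Trajectories}}

A rim end of a leg is called \emph{bad} in two cases: the leg starts there inside the hat with $s>0$, or it terminates there inside the hat with $s<0$. All other rim ends are \emph{good}.

We consider legs that are not confined to a hat and whose rim ends, if any, are transversal to $\Pi$. An infinite end of such a leg has infinitely many marked collisions. A Jacobi field on the leg is \emph{admissible} if it vanishes at each finite end and satisfies $\liminf|\zeta_n|<\infty$ at each infinite end.

\begin{lemma}\label{legs}
Let $\epsilon$ be small. A leg that carries a nonzero admissible field has a bad end. If its ends are a good rim end $e$ and a bad end $e'$, then $|J'(e')|\geq2|J'(e)|$ for every admissible field.
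\end{lemma}

\begin{proof}
Suppose that the initial end is not bad. We claim that $Q>0$ at every later stop. For a tangential end this is Lemma \ref{monotone}. For an infinite end, $Q\leq0$ at a marked collision would force exponential growth backwards by (H1). So $Q>0$ at all marked collisions, and by Lemma \ref{monotone} at all stops.

For a good rim end $e$, let $t_+$ be the time at which the leg first leaves the cavity. We have $|J'(e)|\leq|J'(t_+)|\leq C|J(t_+)|$. This is Lemma \ref{hat}(b) if the leg starts in the hat, and is immediate if it starts in the torus. By \eqref{gain}, the first stop $t_1$ satisfies
\begin{equation}\label{start}
Q(t_1)\geq\Big(\frac c\epsilon-C\Big)|J(t_+)|^2\geq\frac{c}{\epsilon}\,|J'(e)|^2>0,
\end{equation}
after decreasing $c$. The claim follows from Lemma \ref{monotone}.

By time reversal, if the terminal end is not bad then $Q<0$ at every earlier stop. If neither end is bad, the leg therefore has no marked collision and no tangential end. Both ends must then be rim ends. But the leg leaves a cavity on its way, and Lemma \ref{marks}(b) provides a marked collision. This proves the first assertion.

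For the second we may assume that $e$ is the initial end. Let $t_-$ be the time at which the leg last enters a cavity, and complete its last part to a passage by extending the final line beyond $e'$. Then $|J_+|\leq|J'(e')|$, because $J(e')=0$ and $D+\rho<1$. Using \eqref{start}, Lemma \ref{monotone} and the time reversal of \eqref{gain} on the left, and Lemma \ref{hat}(a) on the right, we get
\[
\frac c\epsilon\big(|J'(e)|^2+|J_-|^2\big)\leq Q(t_-)\leq C\big(|J_-|^2+|J'(e')|^2\big).
\]
For small $\epsilon$ this gives the assertion.
\end{proof}

Taking real and imaginary parts extends the lemma to complex Jacobi fields. We now fix $\epsilon$ and $c_1$. From here on, constants may depend on the table.

\subsection{MIXING}

\subsubsection{\textbf{Bounded Variation}}

Two trajectories are \emph{asymptotic} if the distance between their positions at time $t$ tends to zero as $t\to+\infty$, or as $t\to-\infty$. Call a bounded measurable function $f:\mathcal C\to\mathbb C$ \emph{tame} if there is an invariant set $G$ of full measure on which $f$ is Lipschitz along trajectories, with some constant $K$, and takes equal values at points with asymptotic trajectories. A tame function is defined almost everywhere on each cross-section. We write $\alpha=\ip v{dx}$ for the contact form, which the flow preserves.

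We use two results from \cite{KS}. First, almost every point has $C^1$ local stable and unstable manifolds, tangent at that point to the Oseledets subspaces and exponentially contracted by $T$ and $T^{-1}$ respectively. Second, these families are absolutely continuous. Consequently, given a set of full measure, for almost every pair $(z,z')$ that set contains all transversal intersections of the global stable manifold of $z$ with the global unstable manifold of $z'$.

\begin{lemma}\label{bv}
The restriction to $M$ of a tame function has total variation at most $C(\|f\|_\infty+K)$.
\end{lemma}

\begin{proof}
We begin with the classical estimate for the size of invariant manifolds. Let $B_\delta$ be the set of $z\in M$ such that, for some $n\in\Z$, one of the collisions from $F^nz$ up to but excluding $F^{n+1}z$ is within $2C_1\lambda^{|n|}\delta$ of $\mathcal S$. The levels of the first return tower over $M$ are disjoint and $T$ preserves $\mu$. Hence
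\begin{equation}\label{short}
\mu(B_\delta)\leq\sum_{n\in\Z}C\lambda^{|n|}\delta\leq C\delta ,
\end{equation}
however long the passages are.

By (H1) and (H2), $Q$ is negative definite on the stable subspaces. Shrink the local stable manifolds so that $Q$ is negative on all their nonzero tangent vectors. For almost every $z\notin B_\delta$, recurrence gives $N\geq1$ for which the local stable manifold $V$ of $F^Nz$ has radius more than $2C_1\lambda^N\delta$. Let $U$ be the neighbourhood of $z$ in which all collisions up to $F^Nz$ stay within the above distances of those of $z$. On $U$ the map $F^N$ is a diffeomorphism onto its image. By (H2), a path of length $\delta$ that starts at $z$ in $U\cap F^{-N}V$ has images of at most half the permitted sizes. So it stays in a compact part of that manifold. Thus $z$ has a stable manifold $W^s(z)$ of intrinsic radius $\delta$, whose tangent vectors satisfy $Q\leq-C_1^{-1}|\zeta|^2$. Likewise it has an unstable manifold $W^u(z)$ of radius $\delta$, with $Q\geq C_1^{-1}|\zeta|^2$.

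Cover $\overline M$ by finitely many charts of bounded distortion. Let $A$ be a large constant, let $\delta$ be small, and take typical $z,z'\notin B_{A\delta}$ with $|z-z'|<\delta$. The bounds on $Q$ and its uniform continuity give $|\zeta-\zeta'|\geq c(|\zeta|+|\zeta'|)$ for all $\zeta$ tangent to $W^s(z)$ and $\zeta'$ tangent to $W^u(z')$, with $c$ independent of $A$. So $(y,y')\mapsto y-y'$ is a local diffeomorphism on $W^s(z)\times W^u(z')$, and the segment from $z-z'$ to $0$ lifts to a path of length at most $C\delta$. For $A>C$ the two manifolds therefore intersect transversally, at a point $y$. For almost every pair, $z$, $z'$ and $y$ belong to $G$.

Join $z$ to $y$ by a path $\gamma$ of length at most $C\delta$ in $W^s(z)$. Move each point of $\gamma$ along the flow by minus the integral of $\alpha$ from $z$ to that point. The form $\alpha$ vanishes on the new path, so its variation fields are Jacobi fields in our sense, and they tend to zero as $t\to+\infty$. Hence $z$ is asymptotic to $\Phi_\tau y$ for some $|\tau|\leq C\delta$, and $|f(z)-f(y)|\leq CK\delta$. The same holds for $z'$. Combining this with \eqref{short}, we get
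\[
\iint_{z,z'\in M,\ |z-z'|<\delta}|f(z)-f(z')|\,dz\,dz'\leq C(\|f\|_\infty+K)\,\delta^{m+1}.
\]
The mollification of $f$ at scale $\delta$ therefore has a gradient of $L^1$ norm at most $C(\|f\|_\infty+K)$, on any compact subset of $M$ in the chart. Letting $\delta\to0$ proves the lemma.
\end{proof}

\subsubsection{\textbf{Eigenfunctions}}

We need two facts about a function $f$ of locally bounded variation in dimension $m$ \cite[Chapter 3]{AFP}. The measure $df$ vanishes on sets of zero $(m-1)$-dimensional Hausdorff measure. Its restriction to a smooth hypersurface is the product of the jump of $f$, the unit conormal and surface measure.

\begin{lemma}\label{eigen}
A tame function with $f\circ\Phi_t=e^{i\omega t}f$, where $\omega\in\R$, is constant.
\end{lemma}

\begin{proof}
On any cross-section where $f$ has locally bounded variation, consider the covector-valued measure $df-i\omega f\alpha$. A holonomy $\mathcal P$ between cross-sections along nonsingular arcs, with flight time $\tau$, satisfies $f\circ\mathcal P=e^{i\omega\tau}f$ and $\mathcal P^*\alpha=\alpha+d\tau$. It therefore preserves locally bounded variation, and preserves this measure up to the factor $e^{i\omega\tau}$. By symplectic duality we write the measure as $\zeta\nu$, where $\nu$ is a positive measure and $\zeta$ is a Borel field of nonzero complex Jacobi fields. Invariance means that $D\mathcal P\,\zeta$ is almost everywhere parallel to $\zeta\circ\mathcal P$, and that
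\begin{equation}\label{transport}
\int_Y\|D\mathcal P\,\zeta\|\,d\nu=\int_{\mathcal PY}\|\zeta\|\,d\nu
\end{equation}
for every Borel set $Y$ and every continuous field of seminorms. By Lemma \ref{bv}, $\int_M|\zeta|\,d\nu<\infty$. We shall show that this integral is zero.

\emph{Step 1: the four germs at the rim.} Let $\Gamma$ be the space of oriented lines that cross $\Pi$ transversally near a rim. Canonical coordinates on each component are the crossing point $x$ and the horizontal velocity $u$. Let $\Sigma=\{|x|=\rho\}\subset\Gamma$. The Jacobi field $J_\Sigma$ dual to $d|x|$ vanishes at the rim and changes $u$ by a unit vector, so
\begin{equation}\label{char}
|J'_\Sigma|\leq(1-|u|^2)^{-1/2}.
\end{equation}
Similarly, the field dual to the conormal of the hypersurface of lines tangent to a scatterer vanishes at the point of tangency.

A line in $\Gamma$ carries four germs of trajectories: they arrive at $x$ or leave $x$, inside the hat or inside the torus. These form four cross-sections, each a copy of $\Gamma$. Off $\Sigma$, the two arriving germs continue as the two leaving germs. The hat and the torus are exchanged if $|x|<\rho$, and not if $|x|>\rho$. In either case the values of $f$ satisfy
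\begin{equation}\label{four}
f^{\rm in}_{\rm hat}+f^{\rm in}_{\rm torus}=f^{\rm out}_{\rm hat}+f^{\rm out}_{\rm torus}\qquad\text{a.e. on }\Gamma .
\end{equation}
Over $\Sigma$ the germs are rim ends of legs. We discard the lines with exceptional $\ell$, a null subset of $\Sigma$. Each remaining line has $s\neq0$, so it carries one bad germ and three good ones, and none of their legs is confined to a hat.

Almost every good germ leads to a marked collision. Indeed, if it does not, the other end of its leg is tangential by Lemma \ref{marks}(b). The holonomy along the leg then carries $\Sigma$ to a hypersurface transversal to that of the tangent lines. Otherwise $J_\Sigma$ would vanish at both ends, contrary to Lemma \ref{legs}. Such germs thus lie in countably many hypersurfaces of $\Sigma$.

It follows that, near almost every point of $\Sigma$, three terms of \eqref{four} have bounded variation, and hence so does the fourth. On the germs over $\Sigma$ define the measure $\sigma=|J'|\,\nu$, where $J$ is the Jacobi field $\zeta$. With respect to the product of area on the rim and $du$, it has density $|J'_\Sigma|$ times the modulus of the jump of $f$. By \eqref{char} it is finite, and by \eqref{four}
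\begin{equation}\label{balance}
\sigma(\text{bad germs})\leq\sigma(\text{good germs})<\infty .
\end{equation}

\emph{Step 2: the field $\zeta$ is admissible.} We show this $\nu$-almost everywhere, both on $M$ and on the germs over $\Sigma$. For a finite end, countably many holonomies carry the measure to cross-sections adjacent to that end. The lines lying in $\Pi$ have codimension two and so carry no mass. The rest of the measure lies on $\Sigma$ or on a hypersurface of tangent lines. There it is conormal, so $\zeta$ vanishes at the end.

For infinite ends, let $Y$ be the set of points of $M$, or the set of germs, whose leg is infinite in a given direction of time. The map from $Y$ to the $n$th marked collision in that direction is injective, and agrees with a holonomy on each of countably many Borel pieces. By \eqref{transport}, $\int_Y|\zeta_n|\,d\nu\leq\int_M|\zeta|\,d\nu$. Fatou's lemma gives $\liminf|\zeta_n|<\infty$ almost everywhere on $Y$.

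\emph{Step 3: the measure vanishes.} By Step 2 and Lemma \ref{legs}, the leg of $\sigma$-almost every good germ has a bad germ at its other end. This assignment is injective, and $|J'|$ at least doubles along the leg. Hence \eqref{transport} gives
\[
\sigma(\text{bad germs})\geq2\,\sigma(\text{good germs}).
\]
Together with \eqref{balance} this forces $\sigma=0$, so $\nu$ vanishes over $\Sigma$. By Step 2 and Lemma \ref{legs} again, the leg of $\nu$-almost every point of $M$ has a bad end. Transporting the measure to that end shows that $\nu=0$ on $M$.

\emph{Step 4: the function is constant.} We now have $df=i\omega f\alpha$ on $M$. So $f$ is smooth there, and differentiating gives $\omega f\,d\alpha=0$. Since $d\alpha$ is symplectic, either $f=0$ or $\omega=0$. In the second case $f$ has a constant value on the marked collisions of each scatterer.

The complement of the cavities in the torus is connected, and by Lemma \ref{marks}(a) each of its points is within $5\epsilon$ of a scatterer. If the constants are not all equal, a closest pair of scatterers with different constants is therefore at distance at most $10\epsilon$. The shortest segment between them is normal to both, and is too short to reach an opening. It meets no third scatterer, since that would be closer to both. Nearby segments thus join open sets of strong collisions on the two scatterers, and the two constants agree. This contradiction shows that $f$ is constant on $M$, and hence on $\mathcal C$.
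\end{proof}

\subsubsection{\textbf{From Eigenfunctions to Mixing}}

We use Coud\`ene's form of the Hopf argument \cite{Cou}. For an invertible map preserving a finite Borel measure on a metric space, every weak accumulation point of the iterates of an $L^2$ function is constant along stable sets and along unstable sets, outside a null set. We apply this to $\Phi_1$ on the nonsingular trajectories, with the metric given by the largest distance between positions for $|t|\leq1$.

Let $g$ be bounded and let $f_0$ be a weak accumulation point of $g\circ\Phi_n$. For a smooth compactly supported function $\beta$, the average $f=\int\beta(t)\,f_0\circ\Phi_t\,dt$ is tame. We can take for $G$ the set of points whose trajectories avoid the null set above at almost all times.

A bounded eigenfunction is an accumulation point of its own iterates, and is a multiple of such an average. By Lemma \ref{eigen} it is constant. A general eigenfunction can be truncated on the invariant sets where its modulus is at most $n$. So all eigenfunctions are constant.

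Now let $f$ be any tame function. By Lemma \ref{bv}, the restrictions to $M$ of the functions $f\circ\Phi_t$ have uniformly bounded variation. They are also uniformly bounded, so they form a precompact set in $L^2(M)$ \cite[Theorem 3.23]{AFP}. They depend on $t$ in a uniformly Lipschitz way. By the Arzel\`a--Ascoli theorem, $\{f\circ\Phi_t\}$ is precompact in $L^2$ on each part of the suspension of bounded height. Since $f$ is bounded, it is precompact in $L^2(\mathcal C)$. A vector with precompact orbit lies in the closed span of the eigenfunctions, so $f$ is constant.

Letting $\beta$ approach a point mass shows that $f_0$ is constant. Hence $g\circ\Phi_n$ converges weakly to the mean of $g$. By strong continuity of the flow, so does $g\circ\Phi_t$. The flow on $\mathcal C$ is mixing.

\subsection{A MUPO-FREE EXAMPLE}

The last statement of Theorem \ref{main} follows by the continued fraction method of \cite{DG}. A MUPO of the hat is a periodic trajectory with $0<\ell\leq\rho$ that never enters the opening. It has $2\psi/\pi=p/q$ in lowest terms with $p\geq1$. The angles \eqref{rot} are then $q$ equally spaced points modulo $\pi$, so $2w\leq\pi/q$. With $\vartheta=2\psi_*/\pi$, inequality \eqref{mvt} gives
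\begin{equation}\label{mupo}
0\leq\vartheta-\frac pq\leq\frac{\pi\tan\psi_*}{4q^2}<\frac1{3q^2}.
\end{equation}
For $\rho=\sin\frac\pi{95+\sqrt5}\approx0.0323$ we have $\vartheta=[0;48,1,1,1,\ldots]$. By Legendre's criterion, $p/q$ would be a convergent of index $n\geq1$. Such a convergent satisfies $|\vartheta-p/q|>1/((a_{n+1}+2)q^2)$, where the partial quotient $a_{n+1}$ equals $1$ \cite{Khi}. This contradicts \eqref{mupo} and completes the proof of Theorem \ref{main}.

\section{MUSHROOMS WITH EXTRA ISLANDS}

We turn to Theorem \ref{false}, in which $\rho\in(0,1)$ is arbitrary. The pedestal was introduced in \cite{DG} to destroy the axial symmetry. We shall find stable trajectories that bounce off its floor and never reach its sides.

\subsection{THE REDUCED MAP}

At the opening let $x$ be the position and $u$ the horizontal velocity, and put
\[
X=|x|^2,\qquad s=\ip xu,\qquad E=|u|^2,\qquad L=x_1u_2-x_2u_1,\qquad H=h+h'.
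\]
Then $XE=s^2+L^2$, $\ell^2=X-s^2$ and $s=\ell\tan\theta$. Away from the sides of the pedestal, $L$ is conserved. Fixing $L>0$ and identifying points related by rotation about the axis, we obtain an area-preserving return map. Both $(\ell,\theta)$ and $(E,s)$ are coordinates for it.

Below the opening, $E$ is constant and $s$ grows at rate $E$. At the cylinder, $s$ jumps from $W=\sqrt{\rho^2E-L^2}$ to $-W$. Define
\begin{equation}
G=2W-s-\frac{HE}{\sqrt{1-E}},\qquad \Theta=\theta-\psi .
\end{equation}
A journey to the floor and back with two collisions on the cylinder sends $(E,s)$ to $(E,-s-2G)$. A passage through the hat with one reflection sends $(\ell,\theta)$ to $(\ell,\theta+2\psi)$. Inserting the flip $s\mapsto-s$ twice between them, we see that the return map is $I_1\circ I_2$, where
\begin{equation}
I_2:(E,G)\mapsto(E,-G),\qquad I_1:(\ell,\Theta)\mapsto(\ell,-\Theta).
\end{equation}

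Any solution of $G=\Theta=0$ with $0<X<\rho^2$ and $E<1$ is a true fixed point. Indeed $0<s<W$, and $G=0$ says that the particle reaches the floor at the midpoint of the horizontal chord following its first collision with the cylinder. That collision occurs at depth $H(W-s)/(2W-s)<H/2\leq h$, so it does lie on the cylinder. The way back is symmetric. Between the two collisions the horizontal projection stays strictly inside the circle of radius $\rho$, so the floor is the only part of the pedestal that is touched. The particle returns with $\theta=-\psi$ and leaves the hat with $\theta=\psi$. The return map is analytic near such a point.

Let $\Delta=E_\ell G_\Theta-E_\Theta G_\ell$. This is nonzero, because $(E,G)$ and $(\ell,\Theta)$ are both coordinate systems. Multiplying the two reflections gives, at a fixed point,
\begin{equation}\label{trace}
\operatorname{tr}D(I_1\circ I_2)+2=\frac{4E_\ell G_\Theta}{\Delta}.
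\end{equation}
On $\Theta=0$ we have $X=\tan^2\psi$ and $E=\ell^2+L^2(1-\ell^2)/\ell^2$, so
\begin{equation}\label{El}
E_\ell=\frac{2(\ell^4-L^2)}{\ell^3}.
\end{equation}

\subsection{STABLE TRAJECTORIES}

Consider the curve $\Theta=0$, $L=\ell^2$, and write $\kappa=\cos\psi$. On it
\[
X=\ell^2/\kappa^2,\qquad s=\ell^2/\kappa,\qquad L=\kappa s,\qquad E=\ell^2(1+\kappa^2)=1-\kappa^4 .
\]
For small $\ell$ we have $G\sim2\sqrt2\rho\ell>0$. At $X=\rho^2$ we have $W=s$, and $G=\ell^2\kappa^{-2}\big(\kappa-H(1+\kappa^2)\big)<0$ because $H\geq1/2$. As $G$ is analytic along the curve, it changes sign at an isolated zero $\ell_0$ with $0<X<\rho^2$. Put $L_0=\ell_0^2$.

We check that $G_\Theta\neq0$ there. At fixed $\ell$ and $L$ we have $dE/ds=2s(1-E)/X=2\kappa^5$. Differentiate $G$, and substitute $\rho^2=(W^2+L^2)/E$ and $H=(2W-s)\kappa^2/E$. Using $W>s$, we obtain
\begin{equation}
\frac{dG}{ds}=-1+\frac\kappa E\Big[\frac{2\kappa^4L^2}{W}-2W+s(1+\kappa^4)\Big]<-1+\frac{2\kappa^6+\kappa^4-1}{1+\kappa^2}<0 .
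\end{equation}

Since $E_\ell=0$ and $\Delta\neq0$ at this point, we also have $G_\ell\neq0$. So the solution of $G=\Theta=0$ continues to an analytic family $\ell=\ell(L)$. On $\Theta=0$, the function $G$ is $\ell-\ell(L)$ times a nonvanishing factor. Setting $\ell=\sqrt L$ shows that $\sqrt L-\ell(L)$ changes sign at $L_0$. By \eqref{trace} and \eqref{El}, the trace along the family crosses the value $-2$. On an interval on one side of $L_0$, the fixed point is therefore elliptic, with a nonconstant analytic rotation number. This rotation number is Diophantine for almost every $L$ in the interval.

Herman's last geometric theorem \cite{FK} states that a Diophantine elliptic fixed point of a smooth area-preserving planar map is accumulated by a positive measure set of smooth invariant circles, on which the map is smoothly conjugate to a rotation. No twist condition is needed. On these circles the reduced Lyapunov exponents vanish. Restoring $L$ and the angle about the axis makes the derivative block triangular, with two further diagonal entries equal to $1$. So all exponents vanish.

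Consider the Borel set of trajectories that stay in a fixed small neighbourhood of this family and have zero exponents. It is invariant and contained in $\mathcal C$, and it has positive measure by Fubini's theorem. On it $L$ is conserved, and each level set of $L$ has measure zero. This proves Theorem \ref{false}.

\section{CONCLUSIONS}

A full hemisphere can be the hat of a sharply divided billiard in any dimension, and the hat can at the same time be free of MUPOs. The phase space envisaged by Dettmann and Georgiou therefore exists, although their table does not have it when the stem is long. Lengthening that stem does not help, because the axial angular momentum acts as a free parameter which passes through a window of stability. What works instead is to stop every trajectory at a distance at which the hat has no conjugate points.

Our construction needs a narrow opening, dispersing scatterers, and a wall of zero thickness between hat and stem. We do not know whether every $\rho<1$ admits a suitable stem, or whether a stem without dispersing walls can be used. Theorem \ref{false} leaves open the case of short cylinders and deep pedestals. We have also not estimated the rate of mixing, which should depend on the arithmetic of $\rho$ as stickiness does in the plane \cite{DG,Det17}.

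\appendix
\section{A Symmetric Pattern with Finite Horizon}

Packings of balls with finite horizon are known in every dimension \cite{HZ,BT}. For Lemma \ref{pattern} we also need mirror symmetry, so we give a construction.

Let $Y_j$ be the $j$-skeleton of the tiling by unit cubes. We block the unit segments in $Y_j$ by induction on $j=1,\ldots,d$, starting from the empty family. Suppose that a symmetric, locally finite, disjoint family blocks all unit segments in $Y_{j-1}$. Let $Z$ be the union of $Y_{j-1}$ and these balls. The unit segments in $Y_j$ that miss the interiors of the balls form a compact set modulo the symmetries, and each meets $Z$ in finitely many points. So there is $\gamma\in(0,1)$ such that each has a subsegment of length $\gamma$ at distance at least $\gamma$ from $Z$. It suffices to block all such subsegments in the $j$-faces of the unit cube.

On each of these faces take a Poisson process of intensity $\eta^{-j}$, where $\eta\ll\gamma$. Keep the points that are at least $\gamma/2$ from $Z$ and more than $3\eta$ from all other points. Centre a $d$-dimensional ball of radius $\eta$ at each, and extend by the symmetries. The enlarged family is symmetric and disjoint.

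Let $y$ lie on one of the subsegments. With a probability $p>0$ independent of $\eta$, the process has exactly one point within $4\eta$ of $y$, and that point is within $\eta/2$ of $y$. Such a point is kept. These events are independent for points $y$ spaced $8\eta$ apart. So the probability that a given subsegment fails to come within $\eta/2$ of a kept point is at most $e^{-c/\eta}$. The subsegments have an $\eta/4$-net with $O(\eta^{-2j})$ elements. For small $\eta$, some outcome succeeds for the whole net, and then every subsegment meets the interior of a ball. This completes the induction.

\end{document}
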